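\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\EFM}{\mathrm{EFM}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\grad}{grad}

\title{Genericity of Fr\'echet sample means\\ via nearest points on the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold and let $A\subset M$ have volume zero. Groisser, Jung and Schwartzman proved that the $N$-tuples having a Fr\'echet mean in $A$ form a set of volume zero in $M^N$. Consequently, sample means of an absolutely continuous distribution avoid $A$ almost surely. We give a short proof. The Fr\'echet means of $Q\in M^N$ are the points of the diagonal nearest to $Q$, and by the triangle inequality a shortest path to the diagonal meets it at a right angle. The tuples in question therefore lie in the image, under the exponential map, of a volume-zero subset of the diagonal's normal bundle. The proof uses no cut loci, no derivatives of distance functions and no transversality. The same viewpoint gives almost-sure uniqueness of sample means, and the companion theorem for equivariant means.
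\end{abstract}

\noindent{\small\emph{MSC2020 subject classifications:} Primary 62R30, 60D05; secondary 53C22.}

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold with distance function $d$, and let $N\geq 1$. The \emph{Fr\'echet mean set} $\FM(Q)$ of a configuration $Q=(q_1,\dots,q_N)\in M^N$ is the set of minimizers of the function
\[
f_Q(p)=\frac1N\sum_{i=1}^N d(p,q_i)^2,\qquad p\in M.
\]
When the $q_i$ are drawn at random, these minimizers are called \emph{Fr\'echet sample means}.

In Euclidean space, an average of independent random points with densities again has a density. The main theorem of Groisser, Jung and Schwartzman \cite[Theorem 1.1]{GJS} is the Riemannian counterpart of this fact, and the purpose of this paper is to give it a simple proof. (Terminology is explained at the end of this section.)

\begin{thm}\label{thm:prob}
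Let $X_1,\dots,X_N$ be independent, absolutely continuous, $M$-valued random variables. For every set $A\subset M$ of volume zero,
\[
\Pr\{\FM(X_1,\dots,X_N)\subset M\setminus A\}=1.
\]
For example, $A$ may be any countable union of submanifolds of positive codimension.
\end{thm}

The statement in \cite{GJS} assumes identical distributions, but neither the proof there nor the one here needs this.

There is also an equivariant version. Suppose that $M=\tM/G$, where the finite group $G$ acts freely by isometries on a connected Riemannian manifold $\tM$. Let $\quo:\tM\to M$ be the quotient map and $\tilde d$ the distance in $\tM$. Following \cite{GJS}, let $\EFM(Q)$, the set of \emph{equivariant Fr\'echet means} of $Q$, consist of the minimizers on $\tM$ of $\tilde p\mapsto\frac1N\sum_i\tilde d(\tilde p,\quo^{-1}(q_i))^2$.

\begin{thm}\label{thm:equiv}
In this setting, $\EFM(Q)=\quo^{-1}(\FM(Q))$ for every $Q\in M^N$. If $X_1,\dots,X_N$ are as in Theorem \ref{thm:prob} and $\tilde A\subset\tM$ has volume zero, then almost surely $\FM(X_1,\dots,X_N)$ is a single point outside $\quo(\tilde A)$, and $\EFM(X_1,\dots,X_N)$ is a single $G$-orbit disjoint from $\tilde A$.
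\end{thm}

As in \cite{GJS}, both results rest on a geometric statement, which is Theorem 1.3 of that paper.

\begin{thm}\label{thm:geom}
For every set $A\subset M$ of volume zero, $\{Q\in M^N:\FM(Q)\cap A\neq\emptyset\}$ has volume zero in $M^N$.
\end{thm}

Our approach is to treat $Q$ as \emph{one} point of the Riemannian product $M^N$. Then $Nf_Q(p)$ is the squared distance from $Q$ to $(p,\dots,p)$, so taking a Fr\'echet mean amounts to dropping a perpendicular from $Q$ to the diagonal. Theorem \ref{thm:geom} follows because the geodesics perpendicular to a submanifold at the points of a null set sweep out a null set.

The proof in \cite{GJS} has three parts. First, using the horizontal/vertical splitting of the Levi-Civita connection, it shows that the tuples of tangent vectors with sum zero form a manifold that submerses onto $M$. Second, it pulls $A$ back by this submersion and pushes the result forward to $M^N$ by a smooth map between manifolds of equal dimension. Third, it shows that every Fr\'echet mean arises from such a tuple. This part distinguishes ordinary from singular cut points, and relies on the formula of Le and Barden \cite{LB} for one-sided derivatives of the squared distance at the cut locus. We keep the push-forward, which is the idea of \cite{GJS}. The first part and the pull-back become immediate, since the manifold involved is a normal bundle. The third part is replaced by the single inequality \eqref{eq:corner}.

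Another route goes through optimal transport. Kim and Pass \cite[Theorem 5.1]{KP} proved that, on a compact manifold, the Wasserstein barycenter of finitely many measures is absolutely continuous if one of the measures is. Ma \cite[Section 2]{Ma} extended their proof to complete manifolds. One can deduce Theorem \ref{thm:prob} by taking all but one of the measures to be point masses and integrating over their positions. This yields more than we prove, since only one $X_i$ then needs a density. However, it requires regularity of the squared distance at the mean, and a Lipschitz estimate for the map that recovers a sample point from the mean. Our argument needs neither of these, nor the results of Lytchak and Huckemann \cite{LH} on the cut locus of a mean.

The ingredients of our proof are not new. Means appear as projections onto the diagonal in the optimization literature, for example in the work of Bergmann, Persch and Steidl \cite{BPS} on Hadamard manifolds. A related description, as projections onto the Dirac measures in Wasserstein space, appears in \cite{HL}. The orthogonality of shortest paths to a submanifold is classical, and so is its use to control volumes through the normal exponential map, as in Heintze and Karcher \cite{HK}. Our contribution is the observation that these ideas together prove Theorem \ref{thm:geom}.

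Sections \ref{sec:nearest} and \ref{sec:diagonal} contain the whole proof of Theorem \ref{thm:geom}, and Section \ref{sec:random} deduces Theorem \ref{thm:prob}. Section \ref{sec:equiv} treats uniqueness and Theorem \ref{thm:equiv}; it is not needed for the other two theorems.

Manifolds are smooth, second countable and without boundary. A subset of a manifold has \emph{volume zero} if its image in every chart is Lebesgue null, or equivalently if it is null for the volume measure of a Riemannian metric. Submanifolds of positive codimension have volume zero, and the property passes to subsets and countable unions. Random variables are defined on a complete probability space, and $X$ is \emph{absolutely continuous} if $\Pr\{X\in A\}=0$ whenever $A$ has volume zero. We use two textbook facts.

\begin{itemize}
\item[(F1)] (Hopf--Rinow; \cite[Ch.~6]{LeeR}.) If $W$ is a connected, complete Riemannian manifold with distance $d_W$, then the smooth map $\exp$ is defined on all of $TW$. For any $P,Q\in W$ there is $v\in T_PW$ with $\exp_P(v)=Q$ and $|v|=d_W(P,Q)$. Closed bounded subsets of $W$ are compact.
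\item[(F2)] (\cite[Ch.~6]{LeeS}.) A smooth map between manifolds of equal dimension, being locally Lipschitz, sends volume-zero sets to volume-zero sets.
\end{itemize}

\section{Nearest points on a submanifold}\label{sec:nearest}

\begin{prop}\label{prop:nearest}
Let $S$ be an embedded submanifold of a connected, complete Riemannian manifold $W$, and let $A\subset S$ have volume zero in $S$. Then
\[
E=\{Q\in W:\ d_W(P,Q)=d_W(S,Q)\text{ for some }P\in A\}
\]
has volume zero in $W$.
\end{prop}

\begin{proof}
Let $\nu\subset TW$ be the normal bundle of $S$, and let $\nu_A$ be the set of normal vectors based at points of $A$.

\smallskip
\emph{Step 1: $E\subset\exp(\nu_A)$.}
Let $Q\in E$, and let $P\in A$ be a point of $S$ nearest to $Q$. By (F1), $Q=\exp_P(v)$ with $|v|=d_W(P,Q)$. Put $\gamma(t)=\exp_P(tv)$. Given $w\in T_PS$, choose a smooth curve $c$ in $S$ with $c(0)=P$ and $c'(0)=w$.

In a chart whose coordinate vectors are orthonormal at $P$, the straight segment from $c(t)$ to $\gamma(t)$ has Euclidean length $t|v-w|+o(t)$ as $t\downarrow0$. Its Riemannian length is also $t|v-w|+o(t)$, since the metric coefficients on it are $\delta_{ij}+o(1)$. No point of $S$ is closer to $Q$ than $P$ is, so
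\begin{equation}\label{eq:corner}
|v|\ \le\ d_W(c(t),\gamma(t))+d_W(\gamma(t),Q)\ \le\ t|v-w|+o(t)+(1-t)|v|.
\end{equation}
Subtracting $(1-t)|v|$, dividing by $t$ and letting $t\downarrow 0$ gives $|v|\le|v-w|$. Thus $0$ is the point of the linear subspace $T_PS$ closest to $v$, which means that $v\perp T_PS$. Hence $v\in\nu_A$.

\smallskip
\emph{Step 2: $\exp(\nu_A)$ has volume zero.}
The normal bundle is a vector bundle over $S$ of rank $k=\dim W-\dim S$, so $\dim\nu=\dim W$. Cover $S$ by countably many open sets $U$ over which $\nu$ is trivial. Over each of them $\nu_A$ is $(A\cap U)\times\R^k$, which has volume zero in $U\times\R^k$ by Fubini's theorem. So $\nu_A$ has volume zero in $\nu$. Now apply (F2) to $\exp:\nu\to W$.
\end{proof}

\section{Fr\'echet means are nearest points on the diagonal}\label{sec:diagonal}

Give $W=M^N$ the product Riemannian metric. For $P=(p_1,\dots,p_N)$ and $Q=(q_1,\dots,q_N)$ we have the usual formula
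\begin{equation}\label{eq:product}
d_W(P,Q)^2=\sum_{i=1}^N d(p_i,q_i)^2.
\end{equation}
(Squared distance is the infimum of $\int_0^1|\gamma'|^2\,dt$ over paths with the given endpoints, and this integral is a sum over the $N$ components of $\gamma$, which can be chosen independently.) In particular, $W$ is complete. The map $\iota(p)=(p,\dots,p)$ is a diffeomorphism from $M$ onto the diagonal $S$, a closed embedded submanifold of $W$.

\begin{proof}[Proof of Theorem \ref{thm:geom}]
By \eqref{eq:product}, $d_W(\iota(p),Q)^2=Nf_Q(p)$. Hence
\begin{equation}\label{eq:key}
p\in\FM(Q)\quad\Longleftrightarrow\quad\iota(p)\text{ is a point of $S$ nearest to }Q.
\end{equation}
Apply Proposition \ref{prop:nearest} to the volume-zero subset $\iota(A)$ of $S$.
\end{proof}

\begin{remark}
The tangent space of $S$ at $\iota(p)$ consists of the vectors $(w,\dots,w)$, so the normal space is $\{(v_1,\dots,v_N)\in(T_pM)^N:\sum_i v_i=0\}$. Thus $\nu$ is the set of ``pre-barycenters'' of \cite{GJS}, and Step 2 recovers their Theorem 3.3, the analogue of Theorem \ref{thm:geom} for all balancing points. Cut points cause no trouble in Step 1 because the path from $P$ to $Q$ is altered only near $P$. It does not matter which minimal geodesic is chosen, or how many there are.
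\end{remark}

\section{Fr\'echet sample means of independent random variables}\label{sec:random}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
By the Radon--Nikodym theorem, each $X_i$ has a density $h_i$ with respect to the volume measure of $M$. By independence, $X=(X_1,\dots,X_N)$ has density $\prod_i h_i(q_i)$ with respect to the volume measure of $M^N$. So $X$ is absolutely continuous, and it lies in the volume-zero set of Theorem \ref{thm:geom} with probability zero.
\end{proof}

Independence was used only to obtain a joint density, so the conclusion holds for every absolutely continuous $M^N$-valued random variable.

\section{Uniqueness and equivariant means}\label{sec:equiv}

The next result is due to Arnaudon and Miclo \cite[Theorem 2.1]{AM}. In view of \eqref{eq:key}, it follows from the classical argument that a nearest point is unique wherever the distance function is differentiable.

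\begin{prop}\label{prop:unique}
For all $Q\in M^N$ outside a set of volume zero, $\FM(Q)$ is a single point.
\end{prop}

\begin{proof}
Keep the notation of Section \ref{sec:diagonal}. Since $S$ is closed, (F1) shows that every $Q\in W$ has a nearest point $P\in S$. If $Q\in S$, then $P=Q$. The function $\rho=d_W(S,\cdot)$ is $1$-Lipschitz. By Rademacher's theorem (Lipschitz functions are differentiable almost everywhere), it therefore suffices to show that $P$ is unique when $Q\notin S$ and $\rho$ is differentiable at $Q$.

Let $\sigma$ be a unit-speed minimal geodesic from $Q$ to $P$. Along it $\rho(\sigma(t))=\rho(Q)-t$, so $\langle\grad\rho(Q),\sigma'(0)\rangle=-1$. Since $|\grad\rho(Q)|\le1$, this forces $\sigma'(0)=-\grad\rho(Q)$. Hence $P=\exp_Q\bigl(-\rho(Q)\grad\rho(Q)\bigr)$ is determined by $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Paths project and lift under $\quo$ without change of length, so $\tilde d(\tilde p,\quo^{-1}(q))=d(\quo(\tilde p),q)$. The function minimized by equivariant means is therefore $f_Q\circ\quo$. As $\quo$ is onto, $\EFM(Q)=\quo^{-1}(\FM(Q))$.

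By (F2), $\quo(\tilde A)$ has volume zero. Since $(X_1,\dots,X_N)$ is absolutely continuous, Theorem \ref{thm:geom} and Proposition \ref{prop:unique} show that almost surely its Fr\'echet mean set is a single point $p\notin\quo(\tilde A)$. Its equivariant mean set is then the orbit $\quo^{-1}(p)$, which does not meet $\tilde A$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.2(c)]{GJS}, uniqueness is asserted for samples drawn from an open ball $B$ of radius less than $\frac12\min\{r_{\rm inj},\pi/\sqrt\kappa\}$. Here $r_{\rm inj}$ is the injectivity radius of $M$, $\kappa$ is the supremum of its sectional curvatures, and $\pi/\sqrt\kappa$ is read as $\infty$ if $\kappa\le0$. Afsari's theorem \cite[Theorem 2.1]{Afsari} says that a configuration in such a ball has a unique Fr\'echet mean, which lies in $B$. Combining this with Theorem \ref{thm:equiv} gives the remaining assertion of \cite[Theorem 1.2]{GJS}: for such samples the mean lies in $B$ and the equivariant means lie in $\quo^{-1}(B)$.
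\end{remark}

\end{document}
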